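# Uniquely $K_r$-saturated graphs are abundant: the finiteness conjecture fails for every $r\ge 5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is uniquely $K_r$-saturated if it is $K_r$-free and adding any non-edge creates exactly one $K_r$. A conjecture of Cooper, stated by Hartke and Stolee, asserts that for each $r$ only finitely many such graphs have no dominating vertex. We disprove it for every $r\ge5$. Counterexamples exist on every sufficiently large number $n$ of vertices. There are $2^{n^{2-o(1)}}$ of them for $r=5$ and $2^{\Theta(n^2)}$ for each $r\ge 6$. We also characterize their induced subgraphs. For $r=4$ we prove finiteness when the number of triangles on an edge is bounded.

## 1. Introduction

All graphs are finite and simple. A *completion* of a non-edge $uv$ is an $(r-2)$-clique in the common neighbourhood of $u$ and $v$. A graph on at least $r$ vertices is *uniquely $K_r$-saturated* if it is $K_r$-free and every non-edge has exactly one completion. Adding or deleting a dominating vertex just changes $r$ by one. The basic objects are therefore the *$r$-primitive* graphs: the uniquely $K_r$-saturated graphs with no dominating vertex.

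Hartke and Stolee [7] call the following the major open question in the area. It is attributed to Cooper in [6].

**Conjecture.** For each $r\ge3$ there are finitely many $r$-primitive graphs.

### Previous results

The 3-primitive graphs are the Moore graphs of diameter two, by Cooper, Lenz, LeSaulnier, Wenger and West [3]. So the conjecture holds for $r=3$ by the Hoffman–Singleton theorem [8].

Collins and Kay observed that $\overline{C_{2r-1}}$ is $r$-primitive, and Collins and Cooper found two further 4-primitive graphs (see [7]). Hartke and Stolee found more examples by computer and constructed two infinite families of circulants. In both families $r$ grows with the order. Li, Zhang and Xu [9] recently classified the $n$-vertex uniquely $K_4$-saturated graphs of maximum degree at least $n-5$. They note that only seven 4-primitive graphs are known.

For related problems, Wenger and West [11] proved that there are finitely many uniquely $C_t$-saturated graphs for each $t\ge6$. Gyárfás, Hartke and Viss [6] showed that the analogue of the conjecture for $k$-uniform hypergraphs fails when $4\le k<r\le 2k-3$. To my knowledge, the conjecture itself was open for every $r\ge4$.

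### New results

The *book size* $\operatorname{bk}(G)$ is the largest number of common neighbours of an $(r-2)$-clique of $G$, or $0$ if there is no such clique. A uniquely $K_r$-saturated graph has book size at least 2.

**Theorem 1.** Fix $r\ge5$. For every sufficiently large $n$ there is an $r$-primitive graph on $n$ vertices. The number of isomorphism classes of such graphs is at least
$$2^{n^{2-o(1)}}\quad\text{if } r=5,\qquad\qquad 2^{(1/36-o(1))n^2}\quad\text{if } r\ge6 .$$
These bounds hold even if we count only graphs of book size 2.

There are at most $2^{\binom n2}$ graphs on $n$ vertices, so for $r\ge6$ the exponent is optimal up to a constant factor.

Call a graph *admissible* if it is $K_r$-free and each non-edge has at most one completion. Every induced subgraph of an $r$-primitive graph is admissible. This turns out to be the only restriction.

**Theorem 2.** Fix $r\ge5$ and an admissible graph $F$. For every sufficiently large $n$, some $r$-primitive graph on $n$ vertices contains $F$ as an induced subgraph.

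In particular, every $K_{r-1}$-free graph is an induced subgraph of an $r$-primitive graph.

I do not settle the case $r=4$. The next theorem shows that it behaves differently: for graphs of bounded book size, the conjecture holds exactly when $r\le4$.

**Theorem 3.** For each $\beta$, there are finitely many uniquely $K_4$-saturated graphs in which every edge lies in at most $\beta$ triangles. In particular, only finitely many Cayley graphs of abelian groups are uniquely $K_4$-saturated.

The proofs of Theorems 1 and 2 are self-contained. They use Behrend's sphere construction [1], in the forms due to Chandra, Furst and Lipton [2] and to Ruzsa and Szemerédi [10]. They also use the seven-vertex tournament in which any two vertices have a common in-neighbour [5]. The construction is self-referential, in a spirit similar to the fixed-point tile sets of Durand, Romashchenko and Shen [4].

## 2. A completion theorem

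In Sections 2–5 we fix $r\ge5$ and put
$$s=r-2\ge3,\qquad t=12,\qquad L=6t=72 .$$
We write $[m]=\{1,\dots,m\}$. For an admissible graph $H$, let $H^+$ be obtained from $H$ by adding every non-edge that has a completion in $H$.

A *product graph* with label set $\Lambda_0$ and alphabet $\Sigma_0$ is a graph on $\Lambda_0\times\Sigma_0^L$ with two properties.

* Vertices with the same label are non-adjacent.
* For any two distinct labels $\lambda,\mu$ there are a permutation $\pi$ of $[L]$ and relations $E_1,\dots,E_L\subseteq\Sigma_0^2$ such that $(\lambda,u)$ is adjacent to $(\mu,v)$ exactly when $(u_j,v_{\pi(j)})\in E_j$ for all $j$.

**Theorem 4.** Fix $r\ge5$ and $\kappa\ge1$, and let $n$ be sufficiently large. Let $H$ be an admissible graph with at most $n-n^{0.95}$ vertices. Suppose that $H^+$ is an induced subgraph of a product graph with at most $\kappa$ labels and an alphabet of size at most $n^{1/L}$. Then $H$ is an induced subgraph of an $r$-primitive graph $G$ on exactly $n$ vertices, with $\operatorname{bk}(G)\le\max\{2,\operatorname{bk}(H)\}$.

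**The idea.** If we add a new $s$-clique to complete each non-edge, we create more non-edges and the process never ends. Instead we fix in advance a graph whose vertices are words, and give each of its non-edges $uv$ a completion inside the same graph.

Each member of the completion stores a third of $u$, a third of $v$, and $L/6$ checksum symbols. It also stores six symbols certifying that $u$ and $v$ are non-adjacent. This takes $5L/6+6<L$ symbols, so each member is again a word of the permitted length. The certificates and checksums exclude all unintended cliques and completions.

## 3. The construction

Let $H$ and $n$ be as in Theorem 4. Asymptotic notation refers to $n\to\infty$ with $r$ and $\kappa$ fixed.

### 3.1 The alphabet

Let $d$ be the least positive integer with $d^d\ge n^{1/L}$. Let $\Sigma$ be the abelian group $\mathbb Z_d^d$, and put $q=|\Sigma|=d^d$. Since $d^d/(d-1)^{d-1}\le 3d=q^{o(1)}$, we have
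$$n\le q^L=n^{1+o(1)} .$$

The first lemma lets us enforce $Z=X+Y$ by conditions that each involve only two of $X,Y,Z$.

**Lemma 5.** There is a map $\psi:\Sigma\to\Gamma$ with $|\Gamma|=q^{o(1)}$ such that, for all $X,Y,Z\in\Sigma$,
$$\psi(2X-Z)=\psi(X-Y)=\psi(Z-2Y)\iff Z=X+Y .$$

*Proof.* Represent elements of $\Sigma$ by vectors in $\{0,\dots,d-1\}^d$. Let $\psi(x)$ record the bits $\lfloor 2x_j/d\rfloor$ for $j\in[d]$, together with the integer $\|x\|^2$. There are at most $2^dd^3=q^{o(1)}$ values.

Let $x,y,z$ represent $2X-Z$, $X-Y$, $Z-2Y$ respectively. If $Z=X+Y$, then $x=y=z$.

Conversely, suppose $\psi(x)=\psi(y)=\psi(z)$. Each integer $x_j+z_j-2y_j$ is divisible by $d$. It has absolute value less than $d$, because $|x_j-y_j|<d/2$ and $|z_j-y_j|<d/2$. Hence $x+z=2y$ over the integers, and
$$\|x-z\|^2=2\|x\|^2+2\|z\|^2-4\|y\|^2=0 .$$
So $x=y=z$, which gives $Z=X+Y$. ∎

### 3.2 Labels and words

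Regard the alphabet of the given product graph as a subset of $\Sigma$, and enlarge it to $\Sigma$ while keeping the same relations. Add one new *idle* label, all of whose relations are empty. This gives a product graph $R$ on $\Lambda_0\times\Sigma^L$ with $|\Lambda_0|\le\kappa+1$. It contains $H^+$ as an induced subgraph, and it has $q^L\ge n$ isolated idle vertices outside $H$. The elements of $\Lambda_0$ are the *base labels*.

A *plan* $p$ consists of:

* sets $I_i,J_i\subseteq[L]$ of size $2t$, for $i\in\mathbb Z_s$, with $\bigcup_i I_i=\bigcup_iJ_i=[L]$;
* sets $I^*,J^*\subseteq\{0,1,\dots,L\}$ of size 3, both containing $0$;
* a set $\Phi\subseteq[L]$.

The number of plans depends only on $r$.

A *working label* is a tuple $(g,i,p,\gamma)$, where $g\in\mathbb Z_7$ is its *part*, $i\in\mathbb Z_s$ is its *position*, $p$ is a plan, and $\gamma$ is a function $\mathbb Z_s\times[t]\to\Gamma$. Base labels are assigned part $0$.

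Let $\Lambda$ be the set of all base and working labels. Then $|\Lambda|=O(|\Gamma|^{st})=q^{o(1)}$. Since $n$ is large, we can fix an injection $\Lambda\to\Sigma$ and **regard each label as a single symbol of $\Sigma$**.

A *word* is a sequence $w=(w_0,w_1,\dots,w_L)$ over $\Sigma$ with $w_0\in\Lambda$. We call $w_0$ its label and write $g(w)$ for the part of that label. A word is *base* or *working* according to its label. The base words are the vertices of $R$. For a set $I$ of coordinates, $w|_I$ is the corresponding tuple of entries, in increasing order of index.

Fix five disjoint subsets of $[L]$ of sizes $2t,2t,t,3,3$. For a working word $z$, denote its restrictions to these subsets by
$$a(z),\,b(z)\in\Sigma^{2t},\qquad c(z)\in\Sigma^t,\qquad a^*(z),\,b^*(z)\in\Sigma^3 .$$
These fields occupy $5t+6=66$ coordinates. The other six coordinates in $[L]$ are *spare*. Put $\sigma(z)=a(z)+b(z)\in\Sigma^{2t}$.

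### 3.3 The ambient graph

We define a graph $U$ on the set of all words. It has three kinds of edges.

**Base edges.** These are the edges of $R$.

**Links.** Fix $g,p,\gamma$, and let $z^i$ stand for a word with label $(g,i,p,\gamma)$. For each $(j,k)\in\mathbb Z_s\times[t]$, write
$$X=\sigma_k(z^j),\qquad Y=\sigma_{t+k}(z^{j+1}),\qquad Z=c_k(z^{j+2}),$$
and consider the three conditions
$$\psi(2X-Z)=\gamma(j,k),\qquad \psi(X-Y)=\gamma(j,k),\qquad \psi(Z-2Y)=\gamma(j,k). \tag{1}$$
The positions $j,j+1,j+2$ are distinct because $s\ge3$. Each condition involves exactly two positions, and at most two coordinates of each of the two words.

For $i\ne i'$, the words $z^i$ and $z^{i'}$ are *linked* if they have the same fields $a^*$ and $b^*$, and satisfy all the conditions (1) that involve the two positions $i,i'$. Thus linked words have labels that differ only in position.

**Arcs.** For a working word $z$ with label $(g,i,p,\gamma)$, use the sets in the plan $p$ to define the following sets of words:
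$$A^*(z)=\{w: w|_{I^*}=a^*(z)\},\qquad A(z)=\{w\in A^*(z): w|_{I_i}=a(z)\},$$
$$B^*(z)=\{w: w|_{J^*}=b^*(z)\},\qquad B(z)=\{w\in B^*(z): w|_{J_i}=b(z)\}.$$
We say that $z$ *points to* $w$, and join the two words by an edge called an *arc*, if
$$g(w)-g(z)\in\{1,2,4\}\quad\text{and}\quad w\in A(z)\cup B(z).$$

This completes the definition of $U$. Words with the same label are non-adjacent. Edges inside a part are base edges or links. Edges between two given parts are arcs, and they all point the same way, since $\{1,2,4\}$ is disjoint from its negative in $\mathbb Z_7$.

A *team* is a set of $s$ pairwise linked words. It has one member in each position. By Lemma 5, words $z^i$ $(i\in\mathbb Z_s)$ with labels $(g,i,p,\gamma)$ and common fields $a^*,b^*$ form a team if and only if, for all $j$ and $k$,
$$c_k(z^{j+2})=\sigma_k(z^j)+\sigma_{t+k}(z^{j+1}),\qquad \gamma(j,k)=\psi\big(\sigma_k(z^j)-\sigma_{t+k}(z^{j+1})\big). \tag{2}$$
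A *target* of a team is a word to which all its members point. A target never lies in the same part as the team.

### 3.4 Assigning plans to non-edges

Fix a linear order on $\Sigma$, and order words lexicographically, starting with coordinate $0$. A *demand* is a pair $(u,v)$ of words with $u<v$ that are non-adjacent in $U$.

Part (a) of the next lemma provides short certificates of non-adjacency. Part (b) says that the members of a team can jointly verify that their plan is the correct one.

**Lemma 6.** Each demand $(u,v)$ can be assigned a plan $p(u,v)$ so that the following hold.

(a) Let $(u,v)$ be a demand with plan $p$. If words $u',v'$ satisfy $u'|_{I^*}=u|_{I^*}$ and $v'|_{J^*}=v|_{J^*}$, then $u'$ and $v'$ are distinct and non-adjacent in $U$.

(b) Let $u,v$ be words and $p$ a plan. Suppose that for every $i\in\mathbb Z_s$ there is a demand $(u^i,v^i)$ with plan $p$ such that $u^i$ agrees with $u$ on $I_i\cup I^*$ and $v^i$ agrees with $v$ on $J_i\cup J^*$. Then $(u,v)$ is a demand with plan $p$.

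*Proof.* Fix an ordered pair of labels $(\lambda,\mu)$, and consider pairs of words $(u,v)$ with these labels. A *test* is a condition on such a pair. It *uses* specified coordinates in $[L]$ of each word, and it may depend freely on $\lambda$ and $\mu$. We shall specify three things.

* A numbered list of at most $L$ tests.
* A division of the tests into batches $0,1,2$. In each word, the three batches use disjoint sets of at most $2t=24$ coordinates.
* A rule that selects some *witnesses* among the tests failed by a demand, and depends only on which tests fail. Together the witnesses use at most two coordinates of each word. Any pair with labels $(\lambda,\mu)$ that fails all the witnesses consists of distinct non-adjacent words.

There are five mutually exclusive cases.

*Case 1: $\lambda=\mu$.* For $j\in[L]$, test $j$ is $u_j=v_j$. Divide the tests into three equal batches. The witness is the first failed test.

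*Case 2: $\lambda$ and $\mu$ are distinct base labels.* The tests are the $L$ conditions $(u_j,v_{\pi(j)})\in E_j$ that define adjacency in $R$. Divide them into three equal batches. The witness is the first failed test.

*Case 3: $\lambda$ and $\mu$ are distinct working labels that differ only in position.* The tests are the conditions that define a link. These are six equalities of entries of $a^*$ and $b^*$, and at most $3t$ conditions (1). The conditions (1) with a given index $k$ use only the five entries $a_k,b_k,a_{t+k},b_{t+k},c_k$ of each word. Give each batch four of the twelve values of $k$ and two of the six equalities. Each batch then uses at most 22 coordinates of each word. The witness is the first failed test.

*Case 4: one word $z$ of the pair is working, and the other word $w$ satisfies $g(w)-g(z)\in\{1,2,4\}$.* The tests are the $2t+3$ equations expressing $w\in A(z)$ and the $2t+3$ equations expressing $w\in B(z)$. Each of these 54 tests equates one entry of $z$ with one entry of $w$. Distinct tests use distinct coordinates of $z$. Two tests involve $w_0$, and each other coordinate of $w$ occurs in at most four tests.

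Sort the coordinates $1,\dots,L$ of $w$ in decreasing order of the number of tests that use them. Deal them cyclically into three piles of size $2t$. The tests using a given pile form a batch. The batch sizes sum to 52 and differ by at most 4, so each is at most 20. Add the two tests involving $w_0$ to batch 0. Each batch now uses at most 22 coordinates of $z$.

The witnesses are the first failed test for $A(z)$ and the first failed test for $B(z)$.

*Case 5: all other pairs of labels.* The words are always distinct and non-adjacent. We need no tests or witnesses.

Since $L=6t$, we can extend the coordinate sets used by the batches to partitions
$$[L]=I_0\cup I_1\cup I_2=J_0\cup J_1\cup J_2$$
into sets of size $2t$, so that batch $i$ depends only on $u|_{I_i}$ and $v|_{J_i}$. Fix one such extension for each $(\lambda,\mu)$. Put $I_i=I_0$ and $J_i=J_0$ for $3\le i<s$.

For a demand $(u,v)$, let $\Phi$ be the set of numbers of its failed tests. Let $I^*$ consist of $0$ and the coordinates of $u$ used by the witnesses, padded to size 3 with the smallest available coordinates. Define $J^*$ in the same way from $v$. This defines $p(u,v)$. The plan depends only on the two labels and on $\Phi$, and (a) follows from the property of the witnesses.

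We prove (b). Since $0\in I^*\cap J^*$, all the pairs $(u^i,v^i)$ have the same labels as $(u,v)$. They therefore have the same tests and batches. A test in batch $i$ has the same outcome on $(u,v)$ as on $(u^i,v^i)$. Hence the tests failed by $(u,v)$ are exactly those in the set $\Phi$ of the plan $p$.

By (a), applied to $(u^0,v^0)$, the words $u,v$ are distinct and non-adjacent. If their labels differ, then $u<v$ because $u^0<v^0$. If their labels agree, then both $(u,v)$ and $(u^0,v^0)$ first differ in coordinate $j=\min\Phi$. This coordinate lies in $I^*\cap J^*$, so $u_j=u^0_j<v^0_j=v_j$, and again $u<v$.

Thus $(u,v)$ is a demand with the same labels and failed tests as $(u^0,v^0)$. Its plan is therefore $p$. ∎

### 3.5 The graph $G$

Every element of $\mathbb Z_7$ is a difference of two elements of $\{1,2,4\}$. So for all $g_1,g_2\in\mathbb Z_7$ we can fix $h=h(g_1,g_2)\in\mathbb Z_7$ such that $g_1-h$ and $g_2-h$ both lie in $\{1,2,4\}$.

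For a demand $(u,v)$, let $T(u,v)=\{z^i:i\in\mathbb Z_s\}$ be the team with part $h(g(u),g(v))$, plan $p(u,v)$, all spare coordinates zero, and
$$a(z^i)=u|_{I_i},\qquad b(z^i)=v|_{J_i},\qquad a^*(z^i)=u|_{I^*},\qquad b^*(z^i)=v|_{J^*}.$$
There is exactly one such team, since (2) prescribes $\gamma$ and the fields $c(z^i)$. Both $u$ and $v$ are targets of $T(u,v)$.

Let $W$ be the union of the teams $T(u,v)$ over **all** demands of $U$. Its members have zero spare coordinates, so
$$|W|\le|\Lambda|\,q^{66}=n^{11/12+o(1)} .$$
Since $11/12<0.95$, we have $3\le n-|V(H)|-|W|\le q^L$ for large $n$.

Add $n-|V(H)|-|W|$ idle words to $H$ as isolated vertices, and continue to call the result $H$. It is still admissible and has the same book size. Also $H^+$ is still the subgraph of $R$ induced on $V(H)$.

Define $G$ on the $n$ vertices $V(H)\cup W$. Its edges are the edges of $H$, together with all links and arcs between its vertices. Thus $G$ is a subgraph of $U$, and $H$ is an induced subgraph of $G$.

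## 4. Proof of Theorem 4

**Lemma 7.** For $z\in W$, the sets $A^*(z)$ and $B^*(z)$ are disjoint, and their union is independent in $U$. In particular, $z$ points to at most one vertex of any clique.

*Proof.* The word $z$ belongs to some $T(u,v)$. By Lemma 6(a), every word of $A^*(z)$ is distinct from and non-adjacent to every word of $B^*(z)$. All words of $A^*(z)$ have the same label, so they are pairwise non-adjacent. The same holds for $B^*(z)$. ∎

**Lemma 8.** The graph $G$ is $K_r$-free. Every $(s+1)$-clique of $G$ either lies in $H$ or consists of a team and one of its targets.

*Proof.* Let $Q$ be a clique of $G$ with at least $s+1\ge4$ vertices. Split $Q$ into classes according to part.

Suppose there is only one class. A base word and a working word in the same part are non-adjacent, and at most $s$ words can be pairwise linked. So $Q$ lies in $H$, which is $K_r$-free.

Suppose there are several classes. They are not all singletons. Otherwise the arcs would form a tournament on at least four vertices, and some vertex would point to two others, contrary to Lemma 7.

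Let $C$ be a class with $|C|\ge2$, and let $w\in Q\setminus C$. All arcs between $C$ and $w$ point the same way, so by Lemma 7 they point to $w$. Thus each vertex of $C$ points to all of $Q\setminus C$, and Lemma 7 gives $Q\setminus C=\{w\}$. The vertices of $C$ are working words in one part, so they are pairwise linked and $|C|\le s$. Hence $|Q|=s+1$, and $C$ is a team with target $w$. ∎

**Lemma 9.** A team $T\subseteq W$ has at most two targets. If it has two, then in a suitable order they form a demand $(u,v)$, and $T=T(u,v)$.

*Proof.* Write $T=\{z^i:i\in\mathbb Z_s\}$, and let $p$ be its plan. The sets $A^*=A^*(z^i)$ and $B^*=B^*(z^i)$ do not depend on $i$. They are disjoint by Lemma 7, and every target lies in one of them.

A target $u\in A^*$ lies in $A(z^i)$ for every $i$. This prescribes $u$ on $I^*\cup\bigcup_iI_i=\{0,\dots,L\}$. So there is at most one target in $A^*$, and likewise at most one in $B^*$.

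Suppose $u\in A^*$ and $v\in B^*$ are targets. Since $z^i\in W$, it is the member in position $i$ of $T(u^i,v^i)$ for some demand $(u^i,v^i)$. That demand has plan $p$, because $p$ appears in the label of $z^i$. Since $u\in A(z^i)$ and $v\in B(z^i)$, the hypotheses of Lemma 6(b) hold. Therefore $(u,v)$ is a demand with plan $p$.

The part of $T$ is $h(g(u^0),g(v^0))=h(g(u),g(v))$. Thus $T$ and $T(u,v)$ have the same part, the same plan, the same fields $a,b,a^*,b^*$, and zero spare coordinates. By (2) they are equal. ∎

**Lemma 10.** If two teams $T,T'\subseteq W$ share at least $s-1$ members and have a common target, then $T=T'$.

*Proof.* Suppose the teams agree outside position $i$, and let $z,z'$ be their members in that position. Both are linked to a common word. So they have the same label and the same fields $a^*,b^*$.

Each entry of $\sigma(z)$ and of $c(z)$ occurs in one of the additive equations in (2). The other two terms of that equation belong to other positions. Hence $\sigma(z)=\sigma(z')$ and $c(z)=c(z')$.

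Let $w$ be a common target. If $w\in A^*(z)=A^*(z')$, then $w\in A(z)\cap A(z')$ by Lemma 7, so $a(z)=w|_{I_i}=a(z')$. Otherwise $w\in B(z)\cap B(z')$, so $b(z)=b(z')$. Since $a+b=\sigma$, in either case both fields agree. The spare coordinates are zero, so $z=z'$. ∎

We can now identify every completion in $G$.

**Lemma 11.** Let $S$ be an $s$-clique of $G$ with two common neighbours $u<v$ in $G$. Then either $S\cup\{u,v\}\subseteq V(H)$, or $(u,v)$ is a demand and $S=T(u,v)$.

*Proof.* A team together with a target contains at most one base word. So if $S\subseteq V(H)$, then Lemma 8 gives $u,v\in V(H)$.

Otherwise Lemma 8 gives
$$S\cup\{u\}=T\cup\{w\},\qquad S\cup\{v\}=T'\cup\{w'\},$$
where $T,T'\subseteq W$ are teams with respective targets $w,w'$.

If $S$ lies in a single part, then $S=T=T'$, $w=u$ and $w'=v$. Lemma 9 gives the conclusion.

If $S$ meets more than one part, then $w,w'\in S$, and
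$$S=(T\setminus\{u\})\cup\{w\}=(T'\setminus\{v\})\cup\{w'\}.$$
Since $s-1\ge2$, exactly one vertex of $S$ is alone in its part. Thus $w=w'$ and $T\setminus\{u\}=T'\setminus\{v\}$. Lemma 10 gives $u=v$, a contradiction. ∎

*Proof of Theorem 4.* The graph $G$ is $K_r$-free by Lemma 8. Let $u<v$ be non-adjacent in $G$.

* Suppose $uv$ is an edge of $U$. Then it is a base edge, so it belongs to $H^+$ but not to $H$. It has exactly one completion in $H$. It is not a demand, so by Lemma 11 it has no other completion.
* Suppose $uv$ is not an edge of $U$. Then $(u,v)$ is a demand, and $T(u,v)$ is a completion in $G$. The pair is not an edge of $H^+$, so it has no completion in $H$. By Lemma 11, $T(u,v)$ is its only completion.

Thus $G$ is uniquely $K_r$-saturated.

If an $s$-clique has at least two common neighbours, then by Lemma 11 either it and all its common neighbours lie in $H$, or it is a team and all its common neighbours are targets. Lemma 9 therefore gives $\operatorname{bk}(G)\le\max\{2,\operatorname{bk}(H)\}$.

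Finally, a dominating vertex $z$ would belong to every completion, since $G$ is $K_r$-free. Take three idle vertices $u<v<w$ of $G$. Then $z\in T(u,v)\cap T(v,w)$, so $v\in B^*(z)\cap A^*(z)$. This contradicts Lemma 7. Hence $G$ is $r$-primitive. ∎

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* The graph $F^+$ is a product graph over a one-letter alphabet. To see this, give each vertex its own label, and take the relations to be full or empty according to adjacency. Apply Theorem 4 with $H=F$ and $\kappa=|V(F)|$. ∎

This already disproves the conjecture for every $r\ge5$. To count counterexamples, we need many admissible graphs $H$ with the same graph $H^+$.

Write $K_r^-$ for $K_r$ minus an edge. Call an edge of an $r$-clique *private* if it lies in no other $r$-clique.

**Lemma 12.** Let $R_0$ be a graph with no induced $K_r^-$ in which every $r$-clique has at least two private edges. Let $H$ be obtained by deleting one private edge from each $r$-clique. Then $H$ is admissible, $H^+=R_0$, and $\operatorname{bk}(H)\le2$.

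*Proof.* Each $r$-clique of $R_0$ loses exactly one edge. So $H$ is $K_r$-free and each deleted edge has a completion. This completion is unique because the edge is private. A non-edge of $R_0$ has no completion, since a completion would give an induced $K_r^-$ in $R_0$. Thus $H$ is admissible and $H^+=R_0$.

If an $s$-clique of $H$ had three common neighbours, they would together form a $K_{r+1}$ in $H^+=R_0$. An $r$-clique inside a $K_{r+1}$ has no private edge, so this is impossible. ∎

*Proof of Theorem 1.* Let $m$ be the largest integer with $6m^L+r\le n-n^{0.95}$. Then $m\le n^{1/L}$ and $m^L=(1/6-o(1))n$.

We shall construct a graph $R_0$ as in Lemma 12 with at most $6m^L+r$ vertices. It will be an induced subgraph of a product graph with $r$ labels and an alphabet of size at most $m$.

Suppose $R_0$ has $N$ cliques of order $r$. Lemma 12 gives at least $2^N$ different graphs $H$ on $V(R_0)$. By Theorem 4, each is an induced subgraph of an $n$-vertex $r$-primitive graph of book size 2. One isomorphism class of $n$-vertex graphs accounts for at most $n!$ of the graphs $H$. So there are at least
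$$2^N/n! \tag{3}$$
isomorphism classes.

**The case $r\ge6$.** Put $P=[m]^{L/2}$. For each pair $\{i,j\}\subseteq[4]$, let $V_{ij}$ be the set of functions $\{i,j\}\to P$, identified with $[m]^L$. Join two vertices from different classes if they agree wherever both are defined. This is a product graph with six labels. Add $r-6$ dominating vertices, each with its own label, to obtain $R_0$.

The $r$-cliques of $R_0$ correspond to the functions $[4]\to P$. Hence $N=m^{2L}=(1/36-o(1))n^2$. In each $r$-clique, the edge between $V_{12}$ and $V_{34}$ determines the function and is therefore private. So is the edge between $V_{13}$ and $V_{24}$.

Suppose $R_0$ has an induced $K_r^-$ with missing edge $xy$. Then $x$ and $y$ are functions that take different values at some $i\in[4]$. No function adjacent to both is defined at $i$. Only three classes avoid $i$, and each class is independent. So the subgraph has at most $2+3+(r-6)<r$ vertices, a contradiction.

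Now (3) gives the bound $2^{(1/36-o(1))n^2}$.

**The case $r=5$.** We use a Ruzsa–Szemerédi graph. Put
$$\ell=\lfloor\sqrt{\log m}\rfloor,\qquad M=\lfloor m^{1/\ell}/5\rfloor,\qquad \Sigma_0=[5M]^\ell .$$
Then $|\Sigma_0|\le m$ and $M^\ell=m^{1-o(1)}$. By the pigeonhole principle, there is a set $D\subseteq[M]^\ell$ of vectors of equal Euclidean norm with
$$|D|\ge M^\ell/(\ell M^2)=m^{1-o(1)} .$$

Let $R_0$ have vertex set $\{0,1,2,3,4\}\times\Sigma_0^L$. For $i<j$, join $(i,x)$ to $(j,y)$ if $y-x=(j-i)\delta$ for some $\delta\in D^L$. This is a product graph with five labels. Each edge lies on a unique progression $\{(i,x+i\delta):0\le i\le4\}$ with $x\in\mathbb Z^{\ell L}$ and $\delta\in D^L$. The vertices of $R_0$ on such a progression form a clique.

A triangle with labels $i<j<k$ gives an equation
$$(j-i)\delta_1+(k-j)\delta_2=(k-i)\delta_3$$
between vectors of equal norm. Strict convexity forces $\delta_1=\delta_2=\delta_3$. Hence all common neighbours of the ends of an edge lie on that edge's progression. It follows that $R_0$ has no induced $K_5^-$, and that every edge of a 5-clique is private.

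Every choice of $x\in[M]^{\ell L}$ and $\delta\in D^L$ gives a different 5-clique. So $N\ge(M^\ell|D|)^L=n^{2-o(1)}$, and (3) gives the bound $2^{n^{2-o(1)}}$. ∎

## 6. The case $r=4$

We use the triangle removal lemma of Ruzsa and Szemerédi [10]. It states that for each $\varepsilon>0$ there is $\eta>0$ such that every $n$-vertex graph with at most $\eta n^3$ triangles can be made triangle-free by deleting fewer than $\varepsilon n^2$ edges.

*Proof of Theorem 3.* We may assume $\beta\ge2$. Let $G$ be uniquely $K_4$-saturated on $n\ge21$ vertices, with every edge in at most $\beta$ triangles. By Turán's theorem, $G$ has at least $\binom n2-n^2/3\ge n^2/7$ non-edges.

Each edge is the completion of at most $\beta^2$ non-edges. So at least $n^2/(7\beta^2)$ edges lie in triangles, and there are at least $n^2/(21\beta^2)$ triangles. Deleting an edge destroys at most $\beta$ of them. Hence at least $n^2/(21\beta^3)$ deletions are needed to make $G$ triangle-free.

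By the removal lemma, $G$ has more than $\eta n^3$ triangles, where $\eta>0$ depends only on $\beta$. But $G$ has at most $\beta n^2$ triangles. Therefore $n<\beta/\eta$.

Now let $G$ be a uniquely $K_4$-saturated Cayley graph of an abelian group. Let $u,v$ be distinct common neighbours of the ends of an edge $xy$. Then $uv$ is a non-edge with completion $\{x,y\}$. The map $z\mapsto u+v-z$ is an automorphism of $G$ that exchanges $u$ and $v$. By uniqueness of the completion, it preserves $\{x,y\}$. Thus $v\in\{2x-u,\ x+y-u\}$. Every edge therefore lies in at most three triangles, and the first statement applies. ∎

Whether there are finitely many 4-primitive graphs is the one remaining case of the conjecture. By Theorem 3, any infinite family of them must have unbounded book size.
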